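# Kondo lattice model at perfect nesting: Self-consistent RKKY Hamiltonian, spin entropy, weak moments, and vacuum stability

Claude

*Autonomous unpublished manuscript*

### Abstract

We derive the effective spin Hamiltonian of the weakly coupled spin-1/2 Kondo lattice with a half-filled, perfectly nested band, with error bounds uniform in the volume. The usual RKKY interaction diverges in this case. We prove that it is replaced by a quantum RKKY antiferromagnet whose energy denominators contain a gap fixed by a maximum principle. This Hamiltonian gives the free energy per site to within $|J|^{11/5}$, up to logarithms, in every dimension, for both signs of $J$, and from zero temperature to beyond the magnetic scale $T_{KL}$. For a finite density of states $D$ we find $T_{KL}\sim (DJ^2/8)\ln(1/|J|)$, and the entropy follows the Weiss curve. Antiferromagnetism does not end at $T_{KL}$: for $1<T/T_{KL}<1.1$, a staggered moment $|J|^{T/T_{KL}-1+o(1)}$ survives in fields far weaker than its own molecular field. In both regimes, a chemical potential below a fixed fraction of the gap induces a charge smaller than that of the free band by a power of $J$.

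## I. Introduction

Heavy-fermion magnetism is usually discussed in the Kondo lattice model (KLM), whose weak-coupling side is governed by the RKKY interaction [1,2]. Prats and López-Aguilar [3] used unitary transformations to write the half-filled model as a constant, a kinetic term, an RKKY term and a residual Kondo term. Their derivation needs an infrared regulator of order $J^2\ln(1/|J|)$ and gives no bound on the discarded terms. It leaves the spin correlations undetermined and omits them when treating the charged modes, which come out gapless.

These points matter most when the electron-hole symmetry comes from hopping on a bipartite lattice, as in the one-dimensional example of Ref. [3]. The Fermi surface is then nested and the bare RKKY energy per site is unbounded below. The regulator therefore decides even the leading term.

For classical Ising moments this situation was treated rigorously by Kennedy and Lieb [4]. For quantum moments, exact theorems give the total spin of the ground state and the signs of its correlations [5]. A semiclassical analysis of the chain [6] and simulations of the square lattice [7] indicate a gap of order $J$. Recent theorems on the effective Heisenberg description, the charge gap and Néel order [8] concern the strongly coupled Hubbard model, where the unperturbed charges are already gapped. Here the gap must be produced by the same spins whose Hamiltonian is sought. We know of no published derivation of that Hamiltonian with a controlled error.

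Our main result, Eq. (5), provides one. Its error is smaller than $J^2$ by a power of $J$, so it includes every correction in $1/\ln|J|$.

In Section II we rewrite the Hamiltonian exactly in terms of dressed electrons and holes and obtain a lower bound. The construction is a sum of squares, in the spirit of Ref. [9], and is a quantum counterpart of the concavity bound of Ref. [4]. In Section III we show that the resulting spin model is unfrustrated, and control it with the Lee–Yang theorem of Asano, Suzuki and Fisher [10]. In Section IV a Schrieffer–Wolff rotation [11] gives the matching upper bound.

Section V treats the entropy, the weak moments and the charge response. An anomalously small order parameter of the kind found there was discovered by van Dongen and Vollhardt in the infinite-dimensional Falicov–Kimball model [12]. We obtain it for quantum spins in finite dimension.

## II. First transformation: dressed electrons and holes

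On the periodic lattice $(\mathbb Z/L\mathbb Z)^d$, with $d\ge1$ and $N=L^d$, consider

$$
H=\sum_{k,\sigma}\varepsilon_kc^\dagger_{k\sigma}c_{k\sigma}+J\sum_i\mathbf S_{ei}\cdot\mathbf S_{fi},\tag{1}
$$

where $\mathbf S_{ei}$ is the conduction spin and $\mathbf S_{fi}$ is a spin 1/2. The band is continuous and even, with $|\varepsilon_k|\le1/2$ and $\varepsilon_{k+\boldsymbol\pi}=-\varepsilon_k$, where $\boldsymbol\pi=(\pi,\dots,\pi)$. We assume that the fraction of the zone with $|\varepsilon_k|\le\eta$ is asymptotic to $2D\eta\ln^\gamma(1/\eta)$ as $\eta\to0$, with $D>0$ and $\gamma\ge0$. Nearest-neighbour hopping has $\gamma=1$ for $d=2$ and $\gamma=0$ otherwise. The chain of Ref. [3] has $D=1$ and $\gamma=0$.

Momenta above and below the Fermi level are denoted by $p$ and $q$, with projections $P_+$ and $P_-$. We take $L\equiv2\pmod 4$. Zero modes can then be assigned so that $k\to-k$ preserves the two classes and $k\to k+\boldsymbol\pi$ exchanges them. The Fermi sea has energy $E^{(0)}=-\sum_k|\varepsilon_k|$.

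Put $m=|J|/4$, $\lambda=\ln(1/m)$, $\boldsymbol\tau_i=2\mathbf S_{fi}$ and $\tilde{\boldsymbol\tau}_i=(-1)^i\boldsymbol\tau_i$, where $(-1)^i$ is the sublattice sign. Let $\mathcal M=\sum_i\tilde\tau^z_i$, and let $Q$ be the electron number minus $N$. A bar denotes the mean over all momentum arguments. For $m^2\le M\le m$ define

$$
E_k=\sqrt{\varepsilon_k^2+M^2},\qquad \chi_M=\overline{1/(2E)},\qquad T_M=2m^2\chi_M,\qquad T_{KL}=T_m .\tag{2}
$$

Throughout, $|J|$ is small, $L\ge L_0(J)$, and $o(1)$ refers to $J\to0$. The assumption on the band gives, uniformly in $M$,

$$
\chi_M\sim\frac{D}{\gamma+1}\ln^{\gamma+1}\frac1M,\qquad \overline{E-|\varepsilon|}\sim M^2\chi_M .\tag{3}
$$

The temperature $T$ and the staggered field $b\ge0$ are at most $\theta_0T_{KL}$, with $\theta_0$ arbitrary but fixed. Constants $c,C$ depend only on the band and on fixed parameters such as $\theta_0$. The symbols $\lesssim$ and $\tilde O$ hide a factor $C\lambda^C$. We write $F[\,\cdot\,]$ for the free energy and $S$ for the entropy, and set

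$$
\delta=m^{11/5},\qquad t_0=m^{-2/5}.
$$

**Main result.** Let

$$
U(M)=-\frac12\sum_k\Big(E_k+\frac{\varepsilon_k^2}{E_k}\Big),\qquad
H_{RKKY}(M)=-\frac{J^2}{2N^2}\sum_{i,j}\sum_{p,q}\frac{\cos[(p-q)\cdot(i-j)]}{E_p+E_q}\,\mathbf S_{fi}\cdot\mathbf S_{fj}.\tag{4}
$$

Then

$$
\boxed{F[H-b\mathcal M]=\max_{m^2\le M\le m}\Big\{U(M)+F[H_{RKKY}(M)-b\mathcal M]\Big\}+\tilde O\big(N|J|^{11/5}\big).}\tag{5}
$$

This holds both on the full Fock space and at $Q=0$. We prove it for $T>0$, and the case $T=0$ follows by continuity. For a constant density of states and $M\to0$, the terms $i=j$ in (4) give the constant $-\frac38J^2N\ln2$ of Ref. [3].

**An exact decomposition.** We use $2N\times2N$ one-particle matrices $B$ whose entries may be operators. The symbol Tr acts on the matrix index only, $\|\cdot\|_2$ is the Hilbert–Schmidt norm, and $\Gamma(B)=\sum c^\dagger_\alpha B_{\alpha\beta}c_\beta$. Then

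$$
H=\Gamma(\varepsilon+mV),\qquad V=\sum_{a=x,y,z}V^a,\qquad V^a=\operatorname{sgn}J\sum_i|i\rangle\langle i|\,\sigma^a\tau_i^a .
$$

For a kernel $G(k,k')$, let $G\circ V$ have entries $G(k,k')V_{kk'}$. With $\boldsymbol\tau_k=N^{-1/2}\sum_je^{-ik\cdot j}\boldsymbol\tau_j$, put

$$
\mathcal R[G]=\frac1N\sum_{k,k'}G(k,k')\,|\boldsymbol\tau_{k-k'}|^2 .\tag{6}
$$

This operator is increasing in $G$. Write $\omega=E_k+E_{k'}$, and let $1_{\rm opp}$ indicate that $k$ and $k'$ lie on opposite sides of the Fermi level. Then $H_{RKKY}=-m^2\mathcal R[1_{\rm opp}/\omega]$.

Let $\phi=e^{-t_0E/2}$. Set $w=1$ for momenta on opposite sides and $w=\phi_k\phi_{k'}$ for momenta on the same side. Define

$$
\Sigma=\frac\varepsilon E+\frac{2mw}{\omega}\circ V=\frac\varepsilon E+\operatorname{sgn}J\sum_j\boldsymbol\sigma\cdot\boldsymbol\tau_j\,\xi_j,\qquad
\hat e=\tfrac12(1+\Sigma)c,\qquad \hat h^\dagger=\tfrac12(1-\Sigma)c,\tag{7}
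$$

where $(\xi_j)_{kk'}=2mw\,e^{-i(k-k')\cdot j}/(N\omega)$. The dressed operators need not be canonical. For any weight $u_k>0$,

$$
\sum_\alpha u_\alpha(\hat e^\dagger_\alpha\hat e_\alpha+\hat h^\dagger_\alpha\hat h_\alpha)
=\Gamma\big(\tfrac12\{u,\Sigma\}\big)+\tfrac14\operatorname{Tr}u(1-\Sigma)^2-\Gamma(Z_u),\qquad
Z_u=\sum_j\boldsymbol\sigma\cdot\boldsymbol\tau_j\,\xi_ju\xi_j .\tag{8}
$$

Indeed, the first term on the right is $\sum u(\hat e^\dagger\hat e-\hat h\hat h^\dagger)$. The remaining anticommutators are

$$
\{\hat h_\alpha,\hat h_\alpha^\dagger\}=\tfrac14[(1-\Sigma)^2]_{\alpha\alpha}+\tfrac14\sum_{\beta,\beta'}[\Sigma_{\beta\alpha},\Sigma_{\alpha\beta'}]\,c^\dagger_\beta c_{\beta'},
$$

and $\sum_{a,a'}[\tau^a,\tau^{a'}]\sigma^a\sigma^{a'}=-4\boldsymbol\sigma\cdot\boldsymbol\tau$.

Since $\frac12\{E,\Sigma\}=\varepsilon+m\,w\circ V$, the choice $u=E$ gives the identity

$$
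H=U(M)+H_{kinetic}+H_{spin}(M)+H_{Kondo}.\tag{9}
$$

Here $H_{kinetic}\ge0$ is the left side of (8), and

$$
H_{spin}(M)=-m^2\mathcal R[G_M],\qquad G_M=\frac{w^2}\omega,\qquad H_{Kondo}=m\,\Gamma\big((1-w)\circ V\big)+\Gamma(Z_E).
$$

**The residual Kondo term.** Consider the Gibbs state of $H-b\mathcal M-\mu Q$, with $|\mu|\le m/2$. Its free energy is at most $E^{(0)}$ and its entropy is at most $N\ln8$. Hence

$$
\langle H-\tfrac m2|Q|\rangle-E^{(0)}\lesssim Nm^2.
$$

Let $\nu_k\le2$ be the mean number of bare electrons or holes at $k$. Put $f=|\varepsilon|+m$ and $\mathcal E=\sum_kf_k\nu_k$.

To evaluate $\langle\Gamma(G\circ V^a)\rangle$, we may measure all the $\tau^a_i$ and average over the outcomes. For each outcome $V^a$ is a unitary numerical matrix, and the electrons have a one-body density matrix $P_-+\Delta$ lying between 0 and 1. This implies [13]

$$
\Delta^2\le\Delta_++\Delta_-,\qquad \Delta_\pm=\pm P_\pm\Delta P_\pm\ge0 .
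$$

The mean of $\operatorname{Tr}f(\Delta_++\Delta_-)$ is $\mathcal E$. The contribution of $P_-$ vanishes because $\sigma^a$ is traceless. The Schwarz inequality therefore gives

$$
|\langle\Gamma(G\circ V)\rangle|\le C\sup|G|\,\Big(\mathcal E\sum_kf_k^{-1}\Big)^{1/2}\lesssim\sup|G|\,\sqrt{N\mathcal E}.\tag{10}
$$

Now $\langle|Q|\rangle\le\sum\nu_k$. Also $|\varepsilon|-m/2\ge f/4$, except at the $\tilde O(Nm)$ momenta with $|\varepsilon|<m$. Using (10) with $G=1$, we get $\mathcal E\lesssim Nm^2+m\sqrt{N\mathcal E}$, and so $\mathcal E\lesssim Nm^2$.

The matrix $Z_E$ has the form $G\circ V$ with $|G|\le8m^2\chi_M$. By (10) it contributes $\tilde O(Nm^3)$. For the other part of $H_{Kondo}$, write

$$
(1-w)\circ V=\sum_\pm P_\pm\big[(1-\phi)V+\phi V(1-\phi)\big]P_\pm .
$$

For each component and outcome, each term contributes at most $[\operatorname{Tr}(1-\phi)^2\Delta_\pm\cdot\operatorname{Tr}\Delta_\pm]^{1/2}$. Since $(1-\phi)^2\le t_0f/2$ and $1\le f/m$,

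$$
|\langle H_{Kondo}\rangle|\lesssim Nm^2\sqrt{mt_0}\le N\delta .\tag{11}
$$

**The cost of charge.** Temporarily replace the $\boldsymbol\tau_j$ in $\Sigma$ by real vectors $\mathbf v_j$. The antiunitary operator $(-1)^j\,i\sigma^y\times$(complex conjugation) reverses $\varepsilon$ and $V$ and exchanges $P_\pm$. It therefore reverses $\Sigma$, whose eigenvalues come in pairs $\pm v$. For occupation numbers $n_\pm\in\{0,1\}$,

$$
v(n_+-n_-)+\tfrac12(1+v^2)\ge\tfrac12|n_++n_--1| .
$$

Summing over pairs gives $\Gamma(\Sigma)+\frac14\operatorname{Tr}(1+\Sigma^2)\ge\frac12|Q|$.

Now set $\mathbf v_j=3\boldsymbol\Omega_j$ and integrate against the spin coherent-state resolution of the identity [14]. This turns $\mathbf v_j$ into $\boldsymbol\tau_j$, but $\mathbf v_j^2=9$ into $\boldsymbol\tau_j^2+6$. The resulting correction and $\|\Gamma(Z_1)\|$ are both at most $C\sum_j\operatorname{Tr}\xi_j^2$. This is $\tilde O(Nm^2)$, because $\overline{\omega^{-2}}\le\chi_M^2$. Equation (8) with $u=1$, together with $E\ge M$, yields

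$$
H_{kinetic}\ge\tfrac12M|Q|-\tilde O(Nm^3).\tag{12}
$$

**The lower bound.** By the variational principle for free electrons at temperature $m$, the electronic entropy is at most

$$
\mathcal E/m+2\sum_k\ln(1+e^{-|\varepsilon_k|/m})\lesssim Nm.
$$

Let $\varrho$ be the spin marginal of the Gibbs state. Subadditivity of entropy and Eqs. (9), (11) and (12) give, for every $M$ and $|\mu|\le M/2$,

$$
\begin{aligned}
F[H-b\mathcal M-\mu Q]&\ge U(M)+\langle H_{spin}(M)-b\mathcal M\rangle_\varrho-TS(\varrho)-\tilde O(N\delta)\\
&\ge U(M)+F[H_{spin}(M)-b\mathcal M]-\tilde O(N\delta).
\end{aligned}\tag{13}
$$

## III. Spin correlations and magnetic response

A symmetric kernel $G\ge0$ gives $\mathcal R[G]=\sum_{i,j}K(i-j)\,\boldsymbol\tau_i\cdot\boldsymbol\tau_j$, where $K(r)=\overline{G\,e^{i(k-k')\cdot r}}$. We call $G$ *unfrustrated* if $(-1)^rK(r)\ge0$. Its strength is then

$$
\chi[G]=\sum_r|K(r)|=\overline{G(k,k+\boldsymbol\pi)} .
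$$

Our kernel splits as

$$
G_M=G^>+G^<,\qquad G^>=1_{\rm opp}\frac{1-e^{-t_0\omega}}\omega,\qquad G^<=\frac{e^{-t_0\omega}}\omega .\tag{14}
$$

With $g_t(r)=N^{-1}\sum_pe^{-tE_p+ip\cdot r}$, nesting gives

$$
K^>(r)=2(-1)^r\int_0^{t_0}|g_t(r)|^2dt,\qquad K^<(r)=2[1+(-1)^r]\int_{t_0}^\infty|g_t(r)|^2dt .
$$

Both parts are unfrustrated. The frustration invoked in Ref. [3] is thus absent for these bands. Moreover,

$$
\chi[G_M]=\chi_M,\qquad \overline{G_M}\le\tfrac12\big(\overline{E^{-1/2}}\big)^2\le C,\qquad \overline{G^<}\le\chi_M^2/t_0 .
$$

In this section $G$ is unfrustrated, with $\chi[G]\le C\chi_m$ and $\overline G\le C$. Averages refer to the Gibbs state of $H_s=-m^2\mathcal R[G]-b\mathcal M$, with any $b>0$. By symmetry, $\langle\tilde{\boldsymbol\tau}_i\rangle=(0,0,n)$. We use two facts.

*Positivity.* Let $a\ne a'$ be two axes, one of which is $z$. Rotate the odd sites by $\pi$ about $a'$. In a basis that diagonalizes all $\tau^{a'}_i$, the operators $\tilde\tau^a_i$ and $e^{-tH_s}$ then have nonnegative entries.

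*The Lee–Yang theorem* [10]. If $H'=-\sum_{i<j,a}J^a_{ij}\tau^a_i\tau^a_j$ with $J^z_{ij}\ge|J^x_{ij}|,|J^y_{ij}|$, then

$$
\operatorname{tr}\Big[e^{\sum u_i\tau^z_i}\,e^{-H'/T+\sum v_i\tau_i^z}\Big]\ne0\qquad\text{for }\operatorname{Re}u_i\ge0,\ \operatorname{Re}v_i>0.\tag{15}
$$

The theorem is usually quoted with $u=0$. Its proof by contraction of a Trotter product allows independent fields in each time slice, which gives (15). It applies to $H_s$ after a rotation of the odd sites by $\pi$ about $x$.

**Fluctuations.** Put $\kappa=1+(T+m^2\chi[G])/b$ and $\boldsymbol\tau'_k=\boldsymbol\tau_k-\langle\boldsymbol\tau_k\rangle$. We claim that

$$
\langle|\boldsymbol\tau'_k|^2\rangle\le C\kappa\quad\text{for all }k,\qquad n\ge c/\kappa.\tag{16}
$$

Let $A=\sum_iu_i\tilde\tau_i^a$ with real $|u_i|\le1$, and let $\chi_A$ be its static susceptibility. The spectral representation and $\coth x\le1+1/x$ give the standard inequality [15]

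$$
\operatorname{Var}A\le T\chi_A+\tfrac12\sqrt{\chi_A\langle[A,[H_s,A]]\rangle}.
$$

The double commutator is at most $CN(m^2\chi[G]+b)$.

For $a=x,y$, positivity shows that $\chi_A$ is largest at $u\equiv1$. There it equals $Nn/b$, because the free energy depends only on the length of the staggered field.

For $a=z$, let $Z(\zeta)$ be the partition function of $H_s-\zeta A$. By (15), $\ln[Z(\zeta)/Z(0)]$ is analytic for $|\zeta|<b$, and its real part is at most $Nb/T$. The Borel–Carathéodory bound on its second Taylor coefficient gives $\chi_A\le4N/b$.

Taking $u$ to be sines and cosines proves the first claim. For $A=\tau_0^x$ we have $\chi_A\le n/b$, so $1\le n\kappa+C\sqrt{n\kappa}$. This proves the second.

For any kernel $G'\ge0$, it follows that

$$
\langle\mathcal R[G']\rangle=n^2\sum_kG'(k,k+\boldsymbol\pi)+\langle\mathcal R'[G']\rangle,\qquad 0\le\langle\mathcal R'[G']\rangle\le CN\kappa\,\overline{G'},\tag{17}
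$$

where $\mathcal R'$ is (6) with $\boldsymbol\tau'$ in place of $\boldsymbol\tau$.

**Leading free energy.** Let $S_1(n)$ be the entropy of one spin with polarization $n$. For $b\ge0$,

$$
F[H_s]=N\min_{0\le n\le1}\big\{-m^2\chi[G]n^2-bn-TS_1(n)\big\}+O(Nm^2\sqrt{\chi_m}).\tag{18}
$$

Product states give the upper bound. For the lower bound, raise $b$ by $m^2\sqrt{\chi_m}$, so that $\kappa\le C\sqrt{\chi_m}$. Then use (17) and $S\le NS_1(n)$.

**Response to small fields.** Take $G=G_m$ and fix $T/T_{KL}>1$. We shall need

$$
n(b)\le\frac{[1+o(1)]\,b}{T-T_{KL}}\quad\text{for all }b>0,\qquad\text{with asymptotic equality for }b\le T/\lambda.\tag{19}
$$

The partition function is even in $b$ and, by (15), has only imaginary zeros. Its Hadamard product shows that $n(b)/b$ is nonincreasing. At $b=\eta T$, Eq. (18) and concavity in $b$ show that $n$ tends to its Weiss value. Letting $\eta\to0$ gives the lower bound in (19). By the same monotonicity, the upper bound need only be proved for $b\le T/\lambda$.

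We use a local Ward identity, as Aizenman and Simon did for classical spins [16]. The field acting on spin 0 is

$$
\mathbf B=b\,\mathbf e_z+2m^2\mathbf X,\qquad \mathbf X=\sum_{j\ne0}|K(j)|\,\tilde{\boldsymbol\tau}_j.
$$

Kubo's identity for $[\tau^x_0,\tau^y_0]=2i\tau^z_0$ reads, in imaginary time,

$$
n=\int_0^{1/T}\big\langle(B^z\tau_0^y-B^y\tau_0^z)(t)\,\tau_0^y\big\rangle\,dt .
$$

Positivity with $(a,a')=(z,y)$ and the Schwarz inequality give

$$
Tn\le b+T_{KL}\,n+2m^2\sqrt{n\,\langle(X^y)^2\tau_0^z\rangle}.\tag{20}
$$

For distinct sites $0,j,l$, rotation about $z$ and the same positivity give

$$
\langle\tilde\tau^y_j\tilde\tau^y_l\tau^z_0\rangle=\langle\tilde\tau^x_j\tilde\tau^x_l\tau^z_0\rangle\le\langle\tilde\tau^z_j\tilde\tau^z_l\tau^z_0\rangle .
$$

By (15), the polynomial

$$
\Big\langle\prod_{i=0,j,l}(1+\zeta\tilde\tau_i^z)\Big\rangle=1+a_1\zeta+a_2\zeta^2+a_3\zeta^3
$$

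has no zero with $\operatorname{Re}\zeta>0$. The Routh–Hurwitz condition $a_3\le a_1a_2$ bounds the three-spin average by $3n(\Lambda_{0j}+\Lambda_{0l}+\Lambda_{jl})$, where $\Lambda_{jl}=\langle\tilde\tau^z_j\tilde\tau^z_l\rangle\ge0$.

Put $R=\langle\mathcal R[G_m]\rangle/N$. The Fourier transform of $K$ lies in $[0,\chi_m]$, so

$$
\sum_j|K(j)|\Lambda_{0j}\le R,\qquad \sum_{j,l}|K(j)K(l)|\Lambda_{jl}\le\chi_mR.
$$

Hence $\langle(X^y)^2\tau^z_0\rangle\le9n\chi_mR$.

Finally, fix $\eta>0$ with $(1+\eta)T_{KL}<T$. By (18), the free energies for $G_m$ and $(1+\eta)G_m$ differ by $o(NT)$. By the variational principle they differ by at least $\eta Nm^2R$. Thus $R=o(\chi_m)$, and the last term of (20) is $o(Tn)$. This proves (19).

## IV. Second transformation: the interacting vacuum

Call a spin state $\rho$ *regular* if

$$
\langle\tilde{\boldsymbol\tau}_i\rangle=(0,0,n)\ \text{ for all } i,\qquad n\ge m,\qquad \langle|\boldsymbol\tau'_k|^2\rangle\le\lambda^{\gamma+2}m^{-1/5}\ \text{ for all }k.
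$$

By (16), the Gibbs states of Section III are regular when the field is at least $\delta$. Define

$$
\mathcal F_b(\rho)=U(mn)+\langle H_{spin}(mn)\rangle_\rho-TS(\rho)-Nbn .
$$

We show that, for every regular $\rho$ and every $\mu$,

$$
F[H-b\mathcal M-\mu Q]\le\mathcal F_b(\rho)+\tilde O(N\delta).\tag{21}
$$

Set $M=mn$ and split $\varepsilon+mV=\varepsilon_M+W$, where $\varepsilon_M=\varepsilon+m\langle V\rangle_\rho$. Nesting gives $\varepsilon_M^2=E^2$. Let $\Pi_\pm=\frac12(1\pm\varepsilon_M/E)$, and let $|\Phi\rangle$ be the Slater determinant that fills $\Pi_-$. Define the anti-Hermitian operators

$$
Y=\int_0^{t_0/2}e^{-tE}(\Pi_-W\Pi_+-\Pi_+W\Pi_-)e^{-tE}\,dt,\qquad A=\Gamma(Y).
$$

The trial state is $e^A(\rho\otimes|\Phi\rangle\langle\Phi|)e^{-A}$. It has $Q=0$ and entropy $S(\rho)$.

**The remainder.** Put $\vartheta=mt_0$. We have $Y=\sum_{i,a}(\tau^a_i-\langle\tau^a_i\rangle)Y_i^a$, with numerical matrices $Y_i^a$ of trace norm at most $C\vartheta$. Therefore $\|[\tau_i^a,A]\|\le C\vartheta$.

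For fixed $a$, the sum over $i$ has commuting entries and norm at most $C\vartheta$. Hence $\|[c(v),A]\|\le C\vartheta$ for the annihilator of any normalized orbital $v$. Decomposing $Y^a_i$ into rank-one terms gives $\|[\Gamma(Y_i^a),A]\|\le C\vartheta^2$, and so $\|[[\tau^a_i,A],A]\|\le C\vartheta^2$. Since $W$ is diagonal in the sites,

$$
\|W\|\le Cm,\qquad\|[W,A]\|\le Cm\vartheta,\qquad\|[[W,A],A]\|\le Cm\vartheta^2,\qquad\|[Y,A]\|\le C\vartheta^2.
$$

For any matrix $B$, even one whose entries contain fermion operators,

$$
[\Gamma(B),A]=\Gamma(\mathcal DB),\qquad \mathcal DB=[B,A+Y],\qquad\|\Gamma(B)\|\le2N\|B\| .
$$

With $W_o=\Pi_+W\Pi_-+\Pi_-W\Pi_+$, the definition of $Y$ gives $\mathcal D\varepsilon_M=\phi W_o\phi-W_o$. Consequently $\|\mathcal D^2W\|$ and $\|\mathcal D^3\varepsilon_M\|$ are at most $Cm\vartheta^2=C\delta$. By Taylor's formula, the trial expectation of $H$ is

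$$
\big\langle H+[H,A]+\tfrac12[[\Gamma(\varepsilon_M),A],A]\big\rangle+O(N\delta),
$$

with the average taken in $\rho\otimes|\Phi\rangle\langle\Phi|$. The field term changes by at most $CNb\vartheta\lesssim N\delta$.

**The retained terms.** The state $|\Phi\rangle$ is an eigenvector of $\Gamma(\varepsilon_M)$ with eigenvalue $-\sum_kE_k$, and $\langle W\rangle_\rho=0$. The operator $A$ creates a pair $(\alpha,\beta)$ of energy $\omega$ with amplitude $-\ell W_{\alpha\beta}$, where $\ell=(1-e^{-t_0\omega/2})/\omega$. This pair contributes

$$
(\omega\ell^2-2\ell)\langle W_{\alpha\beta}^\dagger W_{\alpha\beta}\rangle=-\frac{1-e^{-t_0\omega}}\omega\langle W_{\alpha\beta}^\dagger W_{\alpha\beta}\rangle .
$$

With $\|B\|_\rho^2=\langle\operatorname{Tr}B^\dagger B\rangle_\rho$, the retained terms therefore equal

$$
-\sum_kE_k-\int_0^{t_0}\big\|e^{-tE/2}\Pi_+W\Pi_-e^{-tE/2}\big\|_\rho^2\,dt.\tag{22}
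$$

For numerical matrices $B,B'$, treating the three components of $W$ separately gives

$$
\|BWB'\|_\rho\le Cm\min\{\|B\|_2\|B'\|,\ \|B\|\,\|B'\|_2\}.
$$

We also have

$$
\|\Pi_\pm-P_\pm\|_2^2=\sum_k\Big(1-\frac{|\varepsilon_k|}{E_k}\Big)\le2NM\chi_M,\qquad\|e^{-tE/2}\|_2^2\le\frac{4N\chi_M}t .
$$

Replacing $\Pi_\pm$ by $P_\pm$ in (22) thus costs $\tilde O(Nm^2\sqrt{mt_0})$. The integral becomes $m^2\langle\mathcal R'[G^>]\rangle$. By regularity, replacing $G^>$ by $G_M$ costs $\tilde O(Nm^{9/5}/t_0)=\tilde O(N\delta)$.

Since $-\sum_kE_k=U(M)-NM^2\chi_M$, the identity in (17) now shows that (22) equals $U(M)+\langle H_{spin}(M)\rangle_\rho+\tilde O(N\delta)$. This proves (21).

**Matching the bounds.** Let $n(M)$ be the polarization in the Gibbs state of $H_{spin}(M)-(b+\delta)\mathcal M$. The continuous map $M\mapsto mn(M)$ sends $[m^2,m]$ into itself, so it has a fixed point $M_*$. Call the corresponding state $\rho_b$. It is regular, and

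$$
\mathcal F_b(\rho_b)\le U(M_*)+F[H_{spin}(M_*)-b\mathcal M]+2N\delta .
$$

Together with (13) and (21), this proves (5) with $H_{spin}$ in place of $H_{RKKY}$. It also shows that, for $|\mu|\le M_*/2$,

$$
F[H-b\mathcal M-\mu Q]=\mathcal F_b(\rho_b)+\tilde O(N\delta)=\min_{\rho\ \rm regular}\mathcal F_b(\rho)+\tilde O(N\delta).\tag{23}
$$

Lastly, for every $M$,

$$
H_{RKKY}-H_{spin}=m^2\mathcal R[(1-1_{\rm opp})G^<]\ge0 .
$$

This kernel vanishes at $k'=k+\boldsymbol\pi$. By (17), the difference has expectation $\tilde O(N\delta)$ in the Gibbs state of $H_{spin}(M)-(b+\delta)\mathcal M$. The two free energies therefore agree to that accuracy, and (5) is proved. ∎

## V. Spin entropy, weak moments, and vacuum stability

To evaluate (23), we refer all spin energies to $H_{spin}(m)$. Since $0\le-\partial_MG_M\le2/\omega^2$,

$$
G_M\ge G_m,\qquad\overline{G_M-G_m}\lesssim m.\tag{24}
$$

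Put $\Psi(\rho)=\langle H_{spin}(m)\rangle_\rho-TS(\rho)$. Equations (3), (17) and (24) give, for regular $\rho$,

$$
\mathcal F_b(\rho)=E^{(0)}+\Psi(\rho)-\tfrac N2\big[T_{mn}-T_{KL}+o(T_{KL})\big]n^2-Nbn+\tilde O(N\delta).\tag{25}
$$

If $n=m^\sigma$, then $T_{mn}/T_{KL}\to(1+\sigma)^{\gamma+1}$, uniformly for $0\le\sigma\le1$.

**Entropy and gap.** Let $b=0$ and $T/T_{KL}\to\theta\ge0$. The third term of (25) is $o(NT_{KL})$, uniformly in $n$. Product states with $n\ge m$ are regular, and $\Psi\ge F[H_{spin}(m)]$. Hence (18) and (23) yield

$$
\frac{F[H]-E^{(0)}}{NT_{KL}}\longrightarrow\min_{0\le n\le1}\big\{-\tfrac12n^2-\theta S_1(n)\big\}.\tag{26}
$$

The minimizer $n_W$ is the largest solution of $n=\tanh(n/\theta)$, with $n_W=1$ at $\theta=0$. By concavity in $T$, the entropy per site tends to $S_1(n_W)$. It reaches $\ln2$ at $T_{KL}$.

The state $\rho_0$ minimizes $\Psi$ to within $o(NT_{KL})$. Use it as a trial state for the unfrustrated kernels $G_m\pm\eta G^<$, with $G^<$ taken at $M=m$. By (17), its energy changes by $\mp\eta Nm^2\chi[G^<]n^2+\tilde O(N\delta)$. Here $\chi[G^<]/\chi_m\to1-(2/5)^{\gamma+1}>0$. Comparing with (18) and letting $\eta\to0$ gives $n\to n_W$, that is,

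$$
M_*=\tfrac14|J|\,[\,n_W+o(1)\,].\tag{27}
$$

Below $T_{KL}$ the regulator is thus linear in $J$. By (18), a value $M\sim J^2\ln(1/|J|)$ would overestimate the ground-state energy gain by the factor $2^{\gamma+1}$.

**Weak moments above $T_{KL}$.** The power-law accuracy of (23) resolves an effect that (26) misses. Fix

$$
T=(1+s)^{\gamma+1}\,T_{KL},\qquad0<s<\tfrac1{10},
$$

and let $F_0=E^{(0)}+F[H_{spin}(m)]$. For every field $b'$ we have $\Psi(\rho)\ge F[H_{spin}(m)-b'\mathcal M]+Nb'n$. Integrating (19) and optimizing over $b'$ gives

$$
\Psi(\rho)\ge F[H_{spin}(m)]+\tfrac N2[T-T_{KL}-o(T)]\,n^2 .
$$

Inserting this in (25), we obtain

$$
\mathcal F_b(\rho)\ge F_0+\tfrac N2[T-T_{mn}-o(T)]\,n^2-Nbn-\tilde O(N\delta).\tag{28}
$$

Now take the Gibbs state of $H_{spin}(m)-m^{2+\sigma}\mathcal M$, with $s<\sigma<1/10$. It is regular. By (19), it has $n=m^{\sigma+o(1)}$ and satisfies (28) as an equality, up to errors of the displayed sizes. For this state $T_{mn}-T\ge cT$. Letting $\sigma$ decrease to $s$, we find

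$$
F[H-b\mathcal M]\le F_0-Nm^{2+2s+o(1)}.\tag{29}
$$

This gain exceeds $N\delta$ by a power of $m$, because $s<1/10$.

Let $b\le2m^{2+s}$ and fix a small $\eta>0$. If $n\ge m^{s-\eta}$, then (28) gives $\mathcal F_b\ge F_0-\tilde O(N\delta)$. If $n\le m^{s+\eta}$, it gives $\mathcal F_b\ge F_0-Nm^{2+2s+\eta/2}$. For $\rho_b$, both cases contradict (23) and (29). Therefore

$$
n(\rho_b)=m^{s+o(1)},\qquad M_*=m^{1+s+o(1)}.\tag{30}
$$

This moment is observable in the original model. Using $\rho_0$ and $\rho_b$ as trial states for each other in (23) gives

$$
Nb\,n(\rho_0)-\tilde O(N\delta)\le F[H]-F[H-b\mathcal M]\le Nb\,n(\rho_b)+\tilde O(N\delta).
$$

Apply this at $b$ and at $2b$, and use concavity in the field. In the Gibbs state of $H-b\mathcal M$ we obtain

$$
\boxed{\frac{\langle\mathcal M\rangle}N=|J|^{s+o(1)}\qquad\text{for }b=m^{2+u},\quad s\le u<\tfrac15-s .}\tag{31}
$$

The exponent does not depend on the field. A Curie–Weiss paramagnet with transition temperature $T_{KL}$ would have the moment $|J|^{u+o(1)}$, which is much smaller for $u>s$.

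The anomaly is present in zero field as well. Use the first line of (13) with $M=m^2$, for which $U(M)\ge E^{(0)}-\tilde O(Nm^4)$. Comparison with (29) gives

$$
\langle\mathcal R[G_{m^2}-G_m]\rangle\ge Nm^{2s+o(1)} .
$$

By (24), each real-space coupling in this operator is $\tilde O(m)$. The Gibbs state of $H$ therefore satisfies

$$
\sum_j|\langle\mathbf S_{f0}\cdot\mathbf S_{fj}\rangle|\ge|J|^{-1+2s+o(1)},\tag{32}
$$

although its entropy per site tends to $\ln2$.

**Stability against added charge.** By (23), the free energy varies by only $\tilde O(N\delta)$ over $|\mu|\le M_*/2$. Concavity in $\mu$ then gives

$$
\frac{|\langle Q\rangle|}N\lesssim\frac\delta{M_*}\qquad\text{for }|\mu|\le M_*/4.\tag{33}
$$

For $\theta<1$ the right side is $\tilde O(|J|^{6/5})$, whereas the free band at $\mu=M_*/4$ acquires a density of at least $c|J|$. At the temperatures of (31), the two densities are $|J|^{6/5-s+o(1)}$ and $|J|^{1+s+o(1)}$. In both regimes the charge response is suppressed by a power of $J$, so $M_*$ is a physical scale of the charged modes.

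## VI. Summary and conclusions

For a half-filled, perfectly nested band at weak coupling, in any dimension and for either sign of $J$, we have proved the following.

- The KLM has the free energy of the quantum Heisenberg model (4), with its gap chosen by the maximum principle (5). The error per site is $|J|^{11/5}$, up to logarithms.
- The induced interaction is unfrustrated, and the entropy $N\ln2$ is released along the Weiss curve below $T_{KL}=J^2\chi_m/8$.
- In that range the gap parameter is asymptotic to $|J|n_W/4$.
- For $T=(1+s)^{\gamma+1}T_{KL}$ with $0<s<1/10$, a moment $|J|^{s+o(1)}$ and a gap parameter $|J|^{1+s+o(1)}$ survive.
- In both regimes the system is incompressible to the accuracy (33).

All our estimates are per site. They do not establish long-range order, or a gap for adding a single electron, and they do not address the finite critical coupling proposed in Ref. [3]. The exponent $11/5$ is unlikely to be optimal. Mean-field theory suggests that the weak-moment regime extends to $s=1$, and proving this would require errors of order $J^4$ in (23).
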